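\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Ques}{Question}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}
\newtheorem*{Cmt}{Comment}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Reg}{\mathcal{R}_{\mathrm{DPI}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\title{On the $\alpha$-$z$-R\'enyi quantum null energy condition\\ in the von Neumann algebra setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study whether the $\alpha$-$z$-R\'enyi divergence from the vacuum is convex along a half-sided modular inclusion. For every non-trivial inclusion of type $\mathrm{III}_1$ factors on a separable Hilbert space, we show that convexity fails throughout the data processing region, with two exceptions. One is the sandwiched half-line $z=\alpha>1$, where convexity is known. The other is the point $(\alpha,z)=(2,1)$, where the divergence is conserved. The proof rests on a second order expansion in Haagerup non-commutative $L^p$-spaces. An appendix gives a necessary condition for the convexity of a general quadratic form of the modular operator.
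\end{abstract}

\section{Introduction}

The QNEC (quantum null energy condition) was proposed by Bousso, Fisher, Leichenauer and Wall \cite{BFLW}. Its operator algebraic form is due to Ceyhan and Faulkner \cite{CF}. A half-sided modular inclusion with vacuum state $\omega$ generates a decreasing family of von Neumann algebras $\M_a$, $a\ge0$, and the QNEC asserts that the relative entropy $D(\psi|_{\M_a}\|\omega|_{\M_a})$ is convex in $a$. Proofs, under regularity assumptions on $\psi$, were given in \cite{CF} and by Hollands and Longo \cite{HL}. The DPI (data processing inequality) alone yields only monotonicity in $a$.

Lashkari \cite{La} conjectured the same convexity for the sandwiched R\'enyi divergence. Moosa, Rath and Su \cite{MRS} confirmed it for free fields when $\alpha>1$ and found counterexamples when $\alpha<1$. Kibe and Roy \cite{KR1} proved it for all half-sided modular inclusions and all integer orders $\alpha\ge2$. Faulkner \cite{Fa} has recently treated real orders $\alpha>1$.

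The sandwiched divergence is the case $z=\alpha$ of the $\alpha$-$z$-R\'enyi divergence $D_{\alpha,z}$ of Audenaert and Datta \cite{AD}, and the Petz divergence is the case $z=1$. By Zhang's theorem \cite{Zh}, the DPI holds for matrices exactly on
\[
\Reg=\{0<\alpha<1,\ z\ge\max\{\alpha,1-\alpha\}\}\ \cup\ \{\alpha>1,\ \max\{\alpha-1,\alpha/2\}\le z\le\alpha\}.
\]
Kato and Ueda \cite{KU} defined $D_{\alpha,z}$ on general von Neumann algebras. There the DPI on $\Reg$ is due to Kato \cite{Ka} for $\alpha<1$ and to Hiai and Jen\v{c}ov\'a \cite{HJ} for $\alpha>1$.

This leads to the problem of finding the $(\alpha,z)\in\Reg$ for which the QNEC holds. R\'enyi divergences other than the sandwiched one were already discussed in \cite[Section 5.4]{MRS}. The closest work to ours is \cite{KR3}, where Kibe and Roy assume null convexity on the part $\alpha>1$ of $\Reg$, deduce a quasi-local energy inequality from it, and check it for a family of coherent states. (A manuscript on null convexity of $\alpha$-$z$-R\'enyi divergences is announced in \cite{Ann}; we have not seen it.)

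We solve the problem in the formulation by half-sided modular inclusions used in \cite{CF}, \cite{KR1}. Off the half-line $z=\alpha>1$, the QNEC holds only at $(\alpha,z)=(2,1)$ (Theorem \ref{main}). The failure occurs in every non-trivial inclusion, with $\M$ assumed to be a type $\mathrm{III}_1$ factor when $z=\alpha-1$, and it occurs arbitrarily close to the vacuum. In particular, it occurs for the Petz divergence of every order in $(0,2)\setminus\{1\}$.

Our method starts from two devices of \cite{Ka}: the description of $D_{\alpha,z}$ by a factorization in Haagerup $L^p$-spaces, and the use of Petz's recovery map together with the DPI. The first lets us compute a second variation on analytic elements. The second gives a quadratic bound which extends the computation to arbitrary elements (Theorem \ref{hess}). This extension is needed because translation does not preserve analyticity. The second variation is a meromorphic function of the modular Hamiltonian, and its poles turn out to be incompatible with a necessary condition for convexity proved in \ref{appA}. The half-line $z=\alpha-1$ requires in addition an ultrapower argument, given in \ref{appB}. The idea of testing the R\'enyi QNEC at second order, in the presence of an auxiliary system, is taken from \cite{MRS}.

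\section{Preliminaries}
\subsection{Notations}

Let $\N$ be a $\sigma$-finite von Neumann algebra. We use the Haagerup spaces $L^p(\N)$, the densities $h_\psi\in L^1(\N)$ and the functional $\tr$ as in \cite{Te}. Inner products are linear in the second variable. Throughout,
\[
(\alpha,z)\in\Reg,\qquad r=\frac{\alpha}{z},\qquad s=\frac{\alpha-1}{z},\qquad \kappa=\operatorname{sgn}(\alpha-1).
\]
Thus $r-s=1/z$, $|s|\le1$ and $z\ge1/2$.

Let $\psi,\varphi\in\N_*^+$ with $\varphi$ faithful, and write $h=h_\varphi$. Following \cite[Definition 1, Lemma 7]{Ka}, we put $Q(\psi\|\varphi)=Q_{\alpha,z}(\psi\|\varphi)=\|y\|_{2z}^{2z}$. Here $y=h_\psi^{r/2}h^{-s/2}$ if $\alpha<1$. If $\alpha>1$, then $y\in L^{2z}(\N)$ is the unique solution of
\begin{equation}\label{fact}
h_\psi^{r/2}=y\,h^{s/2},
\end{equation}
and $Q(\psi\|\varphi)=\infty$ when there is none. For states, $D_{\alpha,z}=(\alpha-1)^{-1}\log Q$. We also allow densities as arguments of $Q$. For $g\in\N$, let $\psi_g$ be the functional with density $h^{1/2}gh^{1/2}$, and for positive invertible $g$ put
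\[
\Phi(g)=\Phi_{\N}(g)=Q(\psi_g\|\varphi).
\]

Let $\sigma_t$ be the modular group of $\varphi$, $\Delta$ its modular operator on $L^2(\N)$, and $\Lambda=\frac12\log\Delta$. For $b\in\N$, let $\mu_b$ be the spectral measure of $\Lambda$ at the vector $h^{1/4}bh^{1/4}$. Then
\begin{equation}\label{mom}
\int \e^{tv}\,d\mu_b(v)=\|h^{(1+t)/4}\,b\,h^{(1-t)/4}\|_2^2\qquad(-1\le t\le1).
\end{equation}
For $t=1$ and $t=-1$ this equals $\varphi(bb^*)$ and $\varphi(b^*b)$, respectively. If $f(v)=\int\check f(t)\e^{2itv}dt$ belongs to $C_c^\infty(\mathbb R)$, we set $f(\Lambda)b=\int\check f(t)\sigma_t(b)\,dt\in\N$, so that $\mu_{f(\Lambda)b}=|f|^2\mu_b$. When $\mu_b$ has compact support, $f$ need only be smooth near that support. In this case $b$ is entire analytic and $h^tb=(\e^{2t\Lambda}b)h^t$ for $t\ge0$.

\subsection{Some Lemmas}

We first collect the known properties of $Q$ that we need.

\begin{Lem}\label{known}
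\begin{enumerate}[label=\rm(\arabic*)]
\item $\kappa Q(\psi\circ\gamma\|\varphi\circ\gamma)\le\kappa Q(\psi\|\varphi)$ for every unital normal positive map $\gamma$ with $\varphi\circ\gamma$ faithful.
\item $Q(\lambda\psi\|\lambda'\varphi)=\lambda^\alpha\lambda'^{\,1-\alpha}Q(\psi\|\varphi)$ for $\lambda,\lambda'>0$. Moreover, $Q$ is additive under direct sums, and $\kappa Q(\psi\|\varphi)$ is convex in $\psi$.
\item If $C^{-1}\varphi\le\varphi'\le C\varphi$, then
$C^{-|\alpha-1|}Q(\psi\|\varphi)\le Q(\psi\|\varphi')\le C^{|\alpha-1|}Q(\psi\|\varphi)$.
\end{enumerate}
\end{Lem}

Item (1) is \cite[Theorem 1(viii)]{Ka} for $\alpha<1$ and is proved in \cite{HJ} for $\alpha>1$. Homogeneity, additivity and (3) come from \cite[Theorems 1, 2 (i)--(iii)]{Ka}. Convexity follows from these and (1), applied to $a\mapsto a\oplus a$.

For the rest of this section, $e_1,e_2$ are projections in the centralizer of $\varphi$ with $e_1+e_2=1$, and
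\begin{equation}\label{g0}
g_0=\e^{c}e_1+\e^{-c}e_2\qquad(c\in\mathbb R).
\end{equation}
The next lemma places $\Phi$ between two commutative quantities. Its upper estimate is Matsumoto's reverse test argument \cite{Ma}.

\begin{Lem}\label{bound}
There is a constant $C$ such that, for all self-adjoint $b\in\N$ with $\|b\|\le \e^{-|c|}/2$,
\[
0\le\Theta(b):=\kappa\big\{\Phi(g_0+b)-\varphi(g_0^\alpha)-\alpha\varphi(g_0^{\alpha-1}b)\big\}\le C\varphi(b^2).
\]
\end{Lem}
\begin{proof}
Put $g=g_0+b$. Since $e_j$ commutes with $h$, we have $\psi_g(e_j)=\varphi(e_jg)$. Restriction to $\mathbb Ce_1+\mathbb Ce_2$ and Lemma \ref{known}(1) give
\[
\kappa\Phi(g)\ge\kappa\sum_{e_j\neq0}\varphi(e_j)\big(\varphi(e_jg)/\varphi(e_j)\big)^\alpha .
\]
The function $\kappa t^\alpha$ lies above its tangents at $t=\e^{\pm c}$, and hence $\Theta(b)\ge0$.

Let $\mathcal A$ be the abelian von Neumann algebra generated by $g$. Petz's recovery map of the inclusion $\mathcal A\subset\N$ (see \cite[Appendix A]{Ka}) is the unital normal positive map $\gamma\colon\N\to\mathcal A$ with
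\[
\varphi(a\gamma(y))=\tr(h^{1/2}ah^{1/2}y)\qquad(a\in\mathcal A,\ y\in\N).
\]
Composition with $\gamma$ takes $\varphi|_{\mathcal A}$ to $\varphi$, and $\varphi(g\,\cdot)|_{\mathcal A}$ to $\psi_g$. Therefore $\kappa\Phi(g)\le\kappa\varphi(g^\alpha)$.

Fix a contour in the right half-plane surrounding $[\e^{-|c|}/2,\,2\e^{|c|}]$. For $\zeta$ on it and $T=(\zeta-g_0)^{-1}$,
\[
(\zeta-g)^{-1}=T+TbT+Tb(\zeta-g)^{-1}bT .
\]
As $T$ commutes with $h$, we have $\varphi(TbT)=\varphi(T^2b)$ and
\[
|\varphi(Tb(\zeta-g)^{-1}bT)|\le\|T\|^2\|(\zeta-g)^{-1}\|\,\varphi(b^2).
\]
Cauchy's formula for $\zeta^\alpha$ now gives $|\varphi(g^\alpha)-\varphi(g_0^\alpha)-\alpha\varphi(g_0^{\alpha-1}b)|\le C\varphi(b^2)$.
\end{proof}

One special case will be used separately. Let $x\in L^z(\N)_+$ have support $1$. As $\|b\|\to0$ with $b=b^*$,
\begin{equation}\label{sand}
\tr\big((x^{1/2}(1+b)x^{1/2})^z\big)=\tr(x^z)+z\tr(x^zb)+O(\|b\|^2).
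\end{equation}
This is trivial for $z=1$. Otherwise it is Lemma \ref{bound} for the parameters $(z,z)\in\Reg$, the density $x^z$ and $g_0=1$.

\section{Definition of the $\alpha$-$z$-R\'enyi QNEC and Relation to the modular operator}

Let $\M$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$. Let $U(a)=\e^{iaP}$ be a unitary group with $P\ge0$, $U(a)\Omega=\Omega$ and
\[
\M_a:=U(a)\M U(-a)\subset\M\qquad(a\ge0).
\]
We call $(\M,\Omega,U)$ a \emph{half-sided modular inclusion}; this agrees with the usual notion by \cite{Bo}, \cite{Wi}, \cite{AZ}. It is \emph{non-trivial} if $P\ne0$. Borchers' theorem \cite{Bo} states that
\begin{equation}\label{bor}
\Delta^{-it}U(a)\Delta^{it}=U(\e^{2\pi t}a),\qquad JU(a)J=U(-a),
\end{equation}
where $J$ is the modular conjugation. We apply the notations of Section 2 to the vacuum state $\omega=\langle\Omega,\cdot\,\Omega\rangle$, and identify the Hilbert space with $L^2(\M)$ and $\Omega$ with $h^{1/2}$. For $a\ge0$, the map $\theta_a=U(a)\cdot U(-a)$ is an $\omega$-preserving isomorphism of $\M$ onto $\M_a$.

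\begin{Def}
For a normal state $\psi$ on $\M$, let
\[
F_\psi(a)=D_{\alpha,z}(\psi|_{\M_a}\|\omega|_{\M_a})=D_{\alpha,z}(\psi\circ\theta_a\|\omega)\qquad(a\ge0).
\]
The \emph{$\alpha$-$z$-R\'enyi QNEC} is the assertion that $F_\psi\colon[0,\infty)\to[0,\infty]$ is convex for every $\psi$.
\end{Def}

The following lemma is a standard consequence of \eqref{bor}; compare \cite{La}, \cite{KR1}.

\begin{Lem}\label{trans}
For $k\in\M$ and $a\ge0$,
\[
h^{1/4}\theta_a(k)h^{1/4}=\e^{-aP}(h^{1/4}kh^{1/4}),\qquad \psi_k\circ\theta_a=\psi_{\theta_a(k)}.
\]
\end{Lem}
\begin{proof}
Both sides of $\Delta^{-it}\theta_a(k)\Omega=U(\e^{2\pi t}a)\Delta^{-it}k\Omega$ extend continuously to $0\le\Im t\le1/2$ and holomorphically to the interior. The value $t=i/4$ gives the first formula. The second follows from it, because $\psi_k(y)=\langle h^{1/4}k^*h^{1/4},h^{1/4}yh^{1/4}\rangle$ and $\e^{-aP}$ is self-adjoint.
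\end{proof}

Let $\M^\circ=\{k\in\M: k\Omega\perp\ker P\}$. Let $\DD$ be the Hilbert space of vectors $\xi\perp\ker P$ for which $\|\xi\|_\DD^2=\langle\xi,\cosh(\Lambda)\xi\rangle$, understood as a quadratic form, is finite.

\begin{Lem}\label{dom}
\begin{enumerate}[label=\rm(\arabic*)]
\item On $(\ker P)^\perp$, the pair $(\Lambda,P)$ is a direct sum of copies of the pair $\Lambda=v$, $P=\exp(-i\pi\,d/dv)$ on $L^2(\mathbb R,dv)$.
\item $\M^\circ$ is invariant under $*$ and $\theta_a$. If $k\in\M^\circ$, then $\omega(k)=0$ and $\mu_k$ has no atoms.
\item $h^{1/4}\M^\circ h^{1/4}$ is dense in $\DD$, and $\e^{-aP}$ is a strongly continuous semigroup of isometries of $\DD$.
\end{enumerate}
\end{Lem}
\begin{proof}
By \eqref{bor}, $\ker P$ is invariant under $\Delta^{it}$ and $J$. On its orthogonal complement, $\Delta^{-it}P^{i\tau}\Delta^{it}=\e^{2\pi it\tau}P^{i\tau}$. The Stone--von Neumann theorem gives (1), and (2) follows.

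For $k\in\M$, the means $T^{-1}\int_0^T\theta_a(k)\,da$ converge strongly to some $k'\in\M$, and $k'\Omega$ is the projection of $k\Omega$ onto $\ker P$. So $k-k'\in\M^\circ$. Since $\M\Omega$ is a core for $\Delta^{1/2}$, this proves the density in (3). The rest follows from Lemma \ref{trans} and the identity $2\|h^{1/4}kh^{1/4}\|_\DD^2=\omega(k^*k+kk^*)$.
\end{proof}

\section{Validity of the $\alpha$-$z$-R\'enyi QNEC}
\subsection{Second order expansion}

Here $(\N,\varphi)$ is again arbitrary and $g_0$ is given by \eqref{g0}. We use the following functions of a variable $v$:
\[
u=v+c,\qquad Y=v+\alpha c,\qquad X=Y/z,
\]
\begin{equation}\label{Hc}
H_c(v)=\frac{\alpha\sinh((\alpha-1)c)}{\sinh u}+\frac{z\sinh Y\,\sinh(ru)\,\sinh(sv)}{\sinh X\,\sinh^2u}.
\end{equation}
The function $H_c$ is meromorphic on $\mathbb C$, and its singularities at the real points $u=0$ and $X=0$ are removable. For $|\Re v|$ large it is $O(\cosh\Re v)$, because $s\le1$. By Cauchy's estimates, $H_c,H_c',H_c''$ are $O(\cosh v)$ on $\mathbb R$. For $c=0$ we get the even function
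\begin{equation}\label{H0}
H_0(v)=\frac{z\sinh(rv)\sinh(sv)}{\sinh(v/z)\sinh v},
\end{equation}
which for density matrices is the known kernel of the $\alpha$-$z$ information metric \cite{MH}.

\begin{Thm}\label{hess}
Let $k\in e_1\N e_2$, and assume that $\mu_k$ has no atoms. Then
\[
\Phi\big(g_0+\varepsilon(k+k^*)\big)=\varphi(g_0^\alpha)+\varepsilon^2\int H_c\,d\mu_k+o(\varepsilon^2)\qquad(\varepsilon\searrow0).
\]
\end{Thm}
\begin{proof}
In Steps 1--3 we assume that $\mu_k$ has compact support not containing $-c$ or $-\alpha c$. We write $fk$ for $f(\Lambda)k$, and put
\[
\rho=g_0h,\qquad x=g_0^{\,r}h^{1/z},\qquad \varphi_\alpha=\varphi(g_0^\alpha\,\cdot)=\tr(x^z\,\cdot).
\]

\emph{Step 1: removal of first order terms.} We use the Schrieffer--Wolff transformation \cite{SW}. For real functions $f_1,f_2$, polarization of \eqref{mom} gives
\[
\varphi_\alpha\big((f_1k)(f_2k)^*\big)=\int\e^{Y}f_1f_2\,d\mu_k,\qquad
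\varphi_\alpha\big((f_1k)^*(f_2k)\big)=\int\e^{-Y}f_1f_2\,d\mu_k,
\]
while $(f_1k)(f_2k)=0$. For $m=fk$ with $f$ real, and a real affine function $A$ of $v$, define
\[
S=S_A(m)=\e^{A}m-(\e^{-A}m)^*,\qquad \Gamma_A(m)=SS^*+\tfrac12(S^2+S^{*2}).
\]
Then $S+S^*=b+b^*$ with $b=2\sinh(A)\,m$, and
\begin{equation}\label{Gam}
\varphi_\alpha(\Gamma_A(m))=\int f^2\big(2\cosh(Y+2A)-2\cosh Y\big)d\mu_k=4\int f^2\sinh A\,\sinh(Y+A)\,d\mu_k .
\end{equation}

Let $(d,A)$ be either $(\rho,u)$ or $(x,X)$. In both cases $d^{1/2}m=(\e^Am)d^{1/2}$. Hence the unitary $W=\exp(\varepsilon(m-m^*))$ satisfies $Wd^{1/2}=d^{1/2}\exp(\varepsilon S_{-A}(m))$. Suppose that $G=1+\varepsilon(b+b^*)+\varepsilon^2G_2+O(\varepsilon^3)$ in norm, with $b=2\sinh(A)\,m$. Expanding the exponentials and using $S_{-A}(m)+S_{-A}(m)^*=-(b+b^*)$, we obtain
\begin{equation}\label{SWeq}
Wd^{1/2}Gd^{1/2}W^*=d^{1/2}\big(1+\varepsilon^2(G_2-\Gamma_{-A}(m))+O(\varepsilon^3)\big)d^{1/2}.
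\end{equation}

\emph{Step 2: transfer of the perturbation to the second argument.} Since $g_0^{1/2}kg_0^{1/2}=k$, the perturbed density is $\rho^{1/2}(1+\varepsilon(k+k^*))\rho^{1/2}$. Take $m=k/(2\sinh u)$ and the corresponding $W$. For small self-adjoint $b$, put
\[
\Psi_\varepsilon(b)=Q\big(\rho^{1/2}(1+b)\rho^{1/2}\,\big\|\,WhW^*\big).
\]
By \eqref{SWeq} and the unitary invariance of $Q$,
\[
\Phi(g_0+\varepsilon(k+k^*))=\Psi_\varepsilon(\varepsilon^2R_\varepsilon),\qquad R_\varepsilon\to R:=-\Gamma_{-u}(m)\ \text{ in norm}.
\]

We have $Wh^{1/2}=h^{1/2}\exp(\varepsilon S_{-v}(m))$, so $WhW^*$ lies between $(1-O(\varepsilon))h$ and $(1+O(\varepsilon))h$. By Lemma \ref{known}(3), $\Psi_\varepsilon\to\Psi_0$ uniformly on a ball around $0$. By Lemma \ref{bound},
\[
\Psi_0(b)=\Psi_0(0)+\alpha\varphi_\alpha(b)+O(\|b\|^2).
\]
Fix a small $t>0$. As $\kappa\Psi_\varepsilon$ is convex, for $\varepsilon^2<t$ the quotient $\varepsilon^{-2}(\Psi_\varepsilon(\varepsilon^2R_\varepsilon)-\Psi_\varepsilon(0))$ lies between the two numbers
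\[
\frac{\Psi_\varepsilon(\pm tR_\varepsilon)-\Psi_\varepsilon(0)}{\pm t}=\alpha\varphi_\alpha(R)+O(t)+o(1)\qquad(\varepsilon\searrow0).
\]
Letting $\varepsilon\searrow0$, then $t\searrow0$, and using \eqref{Gam}, we get
\begin{equation}\label{first}
\Phi(g_0+\varepsilon(k+k^*))=\Psi_\varepsilon(0)+\varepsilon^2\int\frac{\alpha\sinh((\alpha-1)c)}{\sinh u}\,d\mu_k+o(\varepsilon^2).
\end{equation}

\emph{Step 3: expansion of $\Psi_\varepsilon(0)=Q(\rho\|WhW^*)$.} Let $V=\sigma_{-is/2}(W)=\exp(\varepsilon S_{sv}(m))$ and $y=x^{1/2}VW^*$. If $\alpha>1$, then $Vh^{s/2}=h^{s/2}W$, so that $y(WhW^*)^{s/2}=\rho^{r/2}$. This is the factorization \eqref{fact}. If $\alpha<1$, then $Wh^{-s/2}=h^{-s/2}V$, so that $y=\rho^{r/2}(WhW^*)^{-s/2}$. In both cases
\[
\Psi_\varepsilon(0)=\|y\|_{2z}^{2z}=\tr\big((x^{1/2}VV^*x^{1/2})^z\big).
\]
Here $VV^*=1+\varepsilon(b+b^*)+\varepsilon^2\Gamma_{sv}(m)+O(\varepsilon^3)$ with $b=2\sinh(sv)\,m$. We apply \eqref{SWeq} to $d=x$ and $m'=(\sinh(sv)/\sinh X)\,m$, and then \eqref{sand}. This gives
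\[
\Psi_\varepsilon(0)=\varphi(g_0^\alpha)+\varepsilon^2z\,\varphi_\alpha\big(\Gamma_{sv}(m)-\Gamma_{-X}(m')\big)+O(\varepsilon^3).
\]
By \eqref{Gam}, the coefficient of $\varepsilon^2$ is
\[
z\int\frac{\sinh(sv)\,\{\sinh X\,\sinh(Y+sv)+\sinh(sv)\,\sinh(Y-X)\}}{\sinh X\,\sinh^2u}\,d\mu_k .
\]
The expression in braces equals $\sinh Y\sinh(X+sv)$, and $X+sv=ru$. Together with \eqref{first}, this proves the theorem under the support assumption.

\emph{Step 4: general $k$.} Choose $f_n\in C_c^\infty(\mathbb R\setminus\{-c,-\alpha c\})$ with $0\le f_n\le1$ and $f_n\to1$ pointwise off these points. Put $k_n=f_nk$, $b=k+k^*$ and $b_n=k_n+k_n^*$. Since $\mu_k$ has no atoms, \eqref{mom} gives
\[
\delta_n:=\varphi((b-b_n)^2)=2\int(1-f_n)^2\cosh v\,d\mu_k\to0 .
\]
Both $\varphi(g_0^{\alpha-1}b)$ and $\varphi(g_0^{\alpha-1}b_n)$ vanish. By Steps 1--3, $\varepsilon^{-2}\Theta(\varepsilon b_n)\to I_n:=\kappa\int H_cf_n^2\,d\mu_k$, and $I_n\to I:=\kappa\int H_c\,d\mu_k$.

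Let $I^+$ and $I^-$ be the upper and lower limits of $\varepsilon^{-2}\Theta(\varepsilon b)$. For $0<t<1$ and small $\varepsilon$, the convexity of $\Theta$ and Lemma \ref{bound} yield
\[
\Theta(\varepsilon b)\le(1-t)\,\Theta\Big(\frac{\varepsilon b_n}{1-t}\Big)+t\,\Theta\Big(\frac{\varepsilon(b-b_n)}{t}\Big)\le(1-t)\,\Theta\Big(\frac{\varepsilon b_n}{1-t}\Big)+\frac{C\varepsilon^2\delta_n}{t}.
\]
The same holds with $b$ and $b_n$ exchanged. Hence
\[
I^+\le\frac{I_n}{1-t}+\frac{C\delta_n}{t},\qquad I_n\le\frac{I^-}{1-t}+\frac{C\delta_n}{t}.
\]
Letting $n\to\infty$ and then $t\searrow0$ gives $I^+=I^-=I$.
\end{proof}

\subsection{Classification of the parameters}

The three cases below cover all of $\Reg$ except the half-line $z=\alpha>1$.

\begin{Thm}\label{main}
Let $(\M,\Omega,U)$ be a non-trivial half-sided modular inclusion and $(\alpha,z)\in\Reg$.
\begin{enumerate}[label=\rm(\roman*)]
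\item \emph{(The conserved case)} Let $(\alpha,z)=(2,1)$. If $F_\psi(a_0)<\infty$, then $F_\psi$ is constant on $[a_0,\infty)$. In particular, the $\alpha$-$z$-R\'enyi QNEC holds.
\item \emph{(The generic case)} Let $0<\alpha<1$, or let $\alpha>1$ and $\alpha-1<z<\alpha$. For every $\delta\in(0,1)$ there is a normal state $\psi$ with
\[
(1-\delta)\omega\le\psi\le(1+\delta)\omega
\]
for which the finite function $F_\psi$ is not convex.
\item \emph{(The boundary case)} Let $z=\alpha-1>1$, and let $\M$ be a type $\mathrm{III}_1$ factor on a separable Hilbert space. Then the conclusion of {\rm(ii)} holds.
\end{enumerate}
\end{Thm}
\begin{proof}
(i) We may assume that $a_0=0$. By \eqref{fact}, $Q_{2,1}(\psi\|\omega)=\|\eta\|^2$, where $\eta\in L^2(\M)$ satisfies $\psi(y)=\langle y^*\Omega,\eta\rangle$ for all $y\in\M$. Then $\psi(\theta_a(y))=\langle y^*\Omega,U(-a)\eta\rangle$, and $\|U(-a)\eta\|=\|\eta\|$.

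For (ii) and (iii), note that $F_\psi$ is finite for the states in question. Indeed, $\psi\circ\theta_a=\psi_g$ for some positive invertible $g$, and the proof of Lemma \ref{bound} with $g_0=1$ places $\Phi(g)$ between $1$ and $\omega(g^\alpha)$. Suppose that the conclusion fails for some $\delta$. Applying this to $\psi=\psi_g/\omega(g)$ and using Lemma \ref{trans}, we find that
\begin{equation}\label{hyp}
a\longmapsto\kappa\log\Phi(\theta_a(g))\ \text{ is convex whenever } g=g^*\in\M,\ \|g-1\|\le\delta/3.
\end{equation}
We will contradict Proposition \ref{crit} in \ref{appA}.

(ii) Let $k=k^*\in\M^\circ$. Consider $\N=\M\otimes M_2(\mathbb C)$ with $\varphi=\omega\otimes\operatorname{Tr}$, and the element $k\otimes e_{12}$, whose spectral measure is $\mu_k$. A scalar unitary conjugates $1+\varepsilon k\otimes(e_{12}+e_{21})$ to $\operatorname{diag}(1+\varepsilon k,1-\varepsilon k)$. By Lemma \ref{known}(1), applied to the diagonal inclusion and to the pinching, the value of $\Phi_\N$ at this element is $\Phi(1+\varepsilon k)+\Phi(1-\varepsilon k)$. Also $\Phi(1\pm\varepsilon k)=1+O(\varepsilon^2)$ by Lemma \ref{bound}, since $\omega(k)=0$. Thus Theorem \ref{hess} with $c=0$ gives
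\[
\log\Phi(1+\varepsilon k)+\log\Phi(1-\varepsilon k)=\varepsilon^2\int H_0\,d\mu_k+o(\varepsilon^2).
\]
We apply this to $\theta_a(k)$. A pointwise limit of convex functions is convex, so by \eqref{hyp} and Lemma \ref{trans} the function
\[
a\longmapsto\langle\e^{-aP}\xi,\kappa H_0(\Lambda)\e^{-aP}\xi\rangle,\qquad\xi=h^{1/4}kh^{1/4},
\]
is convex. Since $H_0$ is even and $J\Lambda J=-\Lambda$, we have $\int H_0\,d\mu_{k_1+ik_2}=\int H_0\,d\mu_{k_1}+\int H_0\,d\mu_{k_2}$ for self-adjoint $k_1,k_2$. So the convexity holds for all $k\in\M^\circ$, and Proposition \ref{crit} applies to $H=\kappa H_0$. We distinguish four cases.

\emph{Case $z<1$.} Here $\alpha\le1+z<2$, so $\alpha$ is not an integer. At $v=i\pi z$, the numerator of \eqref{H0} is $-z\sin(\pi\alpha)\sin(\pi(\alpha-1))\ne0$ and the denominator vanishes. This pole contradicts Proposition \ref{crit}(1).

\emph{Case $z=1$.} Again $\alpha<2$. Now $H_0(v)=\sinh(\alpha v)\sinh((\alpha-1)v)/\sinh^2v$ has a double pole at $i\pi$, which contradicts Proposition \ref{crit}(1).

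\emph{Case $z>1$, $\alpha>1$.} We have $0<s<1$ and $1<r=s+1/z<2$. Hence $\sin(\pi r)<0$, and
\[
H(iy)=\frac{z\sin(ry)\sin(sy)}{\sin(y/z)\sin y}\longrightarrow-\infty\qquad(y\nearrow\pi).
\]
This contradicts Proposition \ref{crit}(2) at $v=0$.

\emph{Case $z>1$, $\alpha<1$.} We can write $H(v)=z\,w(v)/\sinh v$ with $w(v)=(\coth(rv)+\coth(|s|v))^{-1}$. Let $\lambda=\min\{r,|s|\}\in(0,1/2)$, and let $n=2$ if $r=|s|$ and $n=1$ otherwise. As $\Re v\to+\infty$,
\[
w(v)=\tfrac12-\tfrac n2\e^{-2\lambda v}+o(\e^{-2\lambda\Re v}).
\]
Consequently, for large real $v$,
\[
H(v)+\Re H(v+i\pi)=\frac{z\,(w(v)-\Re w(v+i\pi))}{\sinh v}=-\frac{nz\,\e^{-2\lambda v}\,(1-\cos2\pi\lambda+o(1))}{2\sinh v}<0 .
\]
This contradicts Proposition \ref{crit}(2).

(iii) Fix $c\neq0$ with $\e^{|c|}-1<\delta/6$. Take $(\N,\varphi)$, $\pi$ and the matrix units $e_{ij}^{(n)}\in\M$ and $e_{ij}\in\N$ from Proposition \ref{ultra} in \ref{appB}. For $k\in\M^\circ$ and $i,j\in\{1,2\}$, put
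\[
g_n=\e^ce_{11}^{(n)}+\e^{-c}e_{22}^{(n)}+\varepsilon\big(e_{1i}^{(n)}ke_{j2}^{(n)}+(e_{1i}^{(n)}ke_{j2}^{(n)})^*\big).
\]
When $2\varepsilon\|k\|<\delta/6$, statement \eqref{hyp} applies to every $g_n$. Let $g_0=\e^ce_{11}+\e^{-c}e_{22}$ and $k_a^{ij}=e_{1i}\,\pi(\theta_a(k))\,e_{j2}$. By Proposition \ref{ultra}(1) and (3), the function
\[
a\longmapsto\log\Phi_\N\big(g_0+\varepsilon(k_a^{ij}+k_a^{ij*})\big)
\]
is a pointwise limit of convex functions, and hence convex.

By Proposition \ref{ultra}(2), the spectral measures of the four elements $k_a^{ij}$ add up to $\mu_{\theta_a(k)}$. In particular they have no atoms, and Theorem \ref{hess} applies. We subtract the constant $\log\varphi(g_0^\alpha)$, divide by $\varepsilon^2$, let $\varepsilon\searrow0$ and sum over $i,j$. It follows that $a\mapsto\int H_c\,d\mu_{\theta_a(k)}$ is convex, so Proposition \ref{crit} applies to $H_c$. However, $s=1$ and $1<r=1+1/z<2$, and \eqref{Hc} gives
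\[
\lim_{v\to-c+i\pi}(v+c-i\pi)^2H_c(v)=-\frac{iz\sinh(zc)\sin(\pi r)\sinh c}{\sinh(c+i\pi/z)}\ne0 .
\]
This double pole contradicts Proposition \ref{crit}(1).
\end{proof}

\begin{Rmk}
On the omitted half-line $z=\alpha>1$, the positive answer is due to \cite{KR1}, \cite{Fa}. We have not used those results. For $z=\alpha<1$, part (ii) extends the free field counterexamples of \cite{MRS} to every non-trivial inclusion.
\end{Rmk}

\begin{Rmk}
The failure in (ii) is not caused by states of infinite energy. It is enough to run the proof with the elements $\int\chi(a)\theta_a(k)\,da$, where $k\in\M^\circ$ and $\chi\in C_c^\infty(0,\infty)$, since they still give a dense subspace of $\DD$. For a self-adjoint $k'$ of this form, the vectors $J(1\pm\varepsilon k')^{1/2}\Omega$ implement $\psi_{1\pm\varepsilon k'}$ and lie in the domain of every power of $P$.
\end{Rmk}

\subsection{Questions and Comments}

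The hypothesis on $\M$ in Theorem \ref{main}(iii) is automatic when the Hilbert space is separable and $\ker P=\mathbb C\Omega$; see \cite{Wi}. We do not know whether it is needed in general.

\begin{Ques}
Does Theorem {\rm\ref{main}(iii)} hold for every non-trivial inclusion?
\end{Ques}
\begin{Cmt}
The hypothesis serves only to produce the matrix units of \ref{appB}. So (iii) holds for $\M\otimes M_2(\mathbb C)$, with the trace on the second factor, for any non-trivial inclusion. Some such device is required by our method. When $z=\alpha-1>1$, the kernel $H_0$ differs from that of the sandwiched divergence of order $z$ by $2z\cosh v$. By Lemma \ref{dom}(3), this difference contributes only a constant in $a$.
\end{Cmt}

We have said nothing about parameters for which the DPI fails.

\begin{Ques}
For which $(\alpha,z)\notin\Reg$ does the $\alpha$-$z$-R\'enyi QNEC hold?
\end{Ques}
\begin{Cmt}
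Proposition \ref{crit} does not involve the parameters. What is missing is a replacement for Lemma \ref{bound} and for the convexity used in Steps 2 and 4 of the proof of Theorem \ref{hess}.
\end{Cmt}

\setcounter{section}{0}
\renewcommand{\thesection}{Appendix \Alph{section}}
\section{A necessary condition for convexity}\label{appA}

In this appendix, $(\M,\Omega,U)$ is a non-trivial half-sided modular inclusion. Let $H$ be a meromorphic function on $\mathbb C$ which is finite and real on $\mathbb R$, with $H,H',H''=O(\cosh v)$ there. Then $q(\xi,\xi')=\langle\xi,H(\Lambda)\xi'\rangle$ is a bounded Hermitian form on $\DD$.

\begin{Prop}\label{crit}
Assume that $a\mapsto q(\e^{-aP}\xi,\e^{-aP}\xi)$ is convex on $[0,\infty)$ for all $\xi$ in a dense subset of $\DD$.
\begin{enumerate}[label=\rm(\arabic*)]
\item $H$ has no pole in $0<\Im v<\pi$, and its poles on $\Im v=\pi$ are simple.
\item $\liminf_{y\nearrow\pi}\Re H(v+iy)\ge-H(v)$ for every $v\in\mathbb R$.
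\end{enumerate}
\end{Prop}
\begin{proof}
By Lemma \ref{dom}(3), the convexity extends to all $\xi\in\DD$. If $\xi,P\xi\in\DD$, then $\e^{-aP}\xi=\xi-\int_0^a\e^{-tP}P\xi\,dt$, and the integrand is continuous in $\DD$. So if $\xi,P\xi,P^2\xi\in\DD$, we may differentiate twice at $a=0$. Hence the form
\[
B(\xi,\xi')=q(P^2\xi,\xi')+2q(P\xi,P\xi')+q(\xi,P^2\xi')
\]
is positive semidefinite on the space of such vectors.

We work in one summand $L^2(\mathbb R,dv)$ of Lemma \ref{dom}(1), where $(P\xi)(v)=\xi(v-i\pi)$ for Gaussian functions $\xi$. Translations in $v$ commute with $P$, so it suffices to prove (2) at $v=0$. For $t\in\mathbb R$, let $\xi_t$ be the Gaussian with $(P\xi_t)(v)=\exp(itv-v^2/2)$. A direct computation gives $B(\xi_{t'},\xi_t)=\beta(t-t')$, where
\[
\beta(\tau)=\e^{\pi\tau}G_{-1}(\tau)+2G_0(\tau)+\e^{-\pi\tau}G_1(\tau),
\]
\[
G_j(\tau)=\int f_j(v)\e^{i\tau v}dv,\qquad f_j(v)=H(v)\e^{-(v+ij\pi)^2}.
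\]
Each $G_j$ is bounded, continuous and integrable, because $f_j,f_j',f_j''$ are integrable. The function $\beta$ is continuous and positive definite, and therefore bounded. It follows that
\[
G_{-1}(\tau)=O(\e^{-\pi\tau})\qquad(\tau\to+\infty).
\]
Thus the right-hand side of the inversion formula
\[
2\pi f_{-1}(v)=\int G_{-1}(\tau)\e^{-i\tau v}d\tau
\]
is continuous on $0\le\Im v<\pi$, holomorphic in the interior, and $O((\pi-\Im v)^{-1})$. By uniqueness of analytic continuation, the formula holds on this strip. This proves (1).

By Bochner's theorem, $\int\beta(\tau)\e^{-\delta|\tau|}d\tau\ge0$ for every $\delta>0$. As $\delta\searrow0$, we have $\int G_0(\tau)\e^{-\delta|\tau|}d\tau\to2\pi H(0)$ and
\[
\int\e^{\pi\tau-\delta|\tau|}G_{-1}(\tau)\,d\tau=\int\e^{(\pi-\delta)\tau}G_{-1}(\tau)\,d\tau+o(1)=2\pi\e^{\delta^2}H(i(\pi-\delta))+o(1).
\]
The term containing $G_1$ is the complex conjugate of this one, since $G_1(-\tau)=\overline{G_{-1}(\tau)}$. Hence
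\[
\e^{\delta^2}\Re H(i(\pi-\delta))+H(0)+o(1)\ge0 .
\]
By (1), $H(i(\pi-\delta))=O(1/\delta)$, so the factor $\e^{\delta^2}$ may be dropped. This proves (2).
\end{proof}

\section{Invariant matrix units in an ultrapower}\label{appB}

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. We recall two known results.

Raynaud \cite{Ra} constructed a von Neumann algebra $\widetilde\M$ which contains the $C^*$-ultrapower of $\M$, and for which $L^p(\widetilde\M)$ is the ultrapower of $L^p(\M)$ for all $0<p<\infty$. These identifications respect norms, adjoints, products, the bimodule actions and positive powers of positive elements. We write $\tilde y$ for the class of a bounded sequence $(y_n)$.

Connes and St\o rmer \cite{CS} proved that, for any two normal states on a type $\mathrm{III}_1$ factor with separable predual, the first is a norm limit of unitary conjugates of the second.

\begin{Prop}\label{ultra}
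Under the assumptions of Theorem {\rm\ref{main}(iii)}, there exist
\begin{itemize}
\item unital systems of $2\times2$ matrix units $(e^{(n)}_{ij})$ in $\M$,
\item a von Neumann algebra $\N$ with a faithful normal state $\varphi$,
\item a $*$-algebra $\mathcal B$ of bounded sequences in $\M$ containing the constant ones, and a unital $*$-homomorphism $\pi\colon\mathcal B\to\N$,
\end{itemize}
with the following properties.
\begin{enumerate}[label=\rm(\arabic*)]
\item For $a\ge0$, the sequence $(\theta_a(e^{(n)}_{ij}))_n$ belongs to $\mathcal B$. Its image $e_{ij}$ under $\pi$ is independent of $a$ and lies in the centralizer of $\varphi$.
\item $\sum_{i,j}\mu_{e_{1i}\pi(k)e_{j2}}=\mu_k$ for every $k\in\M$.
\item If $(g_n)\in\mathcal B$ and $C^{-1}\le g_n\le C$ for all $n$, then $\lim_{\mathcal U}\Phi_\M(g_n)=\Phi_\N(\pi((g_n)))$.
\end{enumerate}
\end{Prop}
\begin{proof}
As $\M$ is of type III, it has a normal state whose centralizer contains a unital copy of $M_2(\mathbb C)$. By the Connes--St\o rmer theorem, there are unital systems of matrix units with $\|e^{(n)}_{ij}h-he^{(n)}_{ij}\|_1\to0$. This property is unchanged if we replace the $n$th system by its image under some $\sigma_{t_n}$. By \eqref{bor}, $\theta_a\sigma_t=\sigma_t\theta_{\e^{2\pi t}a}$. Choosing each $t_n$ negative enough, we may therefore also assume that
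\begin{equation}\label{inv}
\|(\theta_a(e^{(n)}_{ij})-e^{(n)}_{ij})\Omega\|\le1/n\qquad(0\le a\le n).
\end{equation}

Let $\tilde h\in L^1(\widetilde\M)$ be the class of the constant sequence $h$, and let $p$ be its support. Put $\N=p\widetilde\M p$, and let $\varphi$ be the state with density $\tilde h$. Let $\mathcal B$ consist of the bounded sequences whose class $\tilde y$ commutes with $p$, and put $\pi((y_n))=\tilde yp$. If $k\in\M$, then $kh^{1/2}$ is a norm limit of elements of $h^{1/2}\M$. Hence $(1-p)\tilde kp=0$. The same is true of $k^*$, so $\mathcal B$ contains the constant sequences.

(1) The class of $(e^{(n)}_{ij})_n$ commutes with $\tilde h$, and hence with $p$. By \eqref{inv}, the class of $(\theta_a(e^{(n)}_{ij})-e^{(n)}_{ij})_n$ is annihilated by $p$ on both sides. This gives (1).

(2) The $e_{ij}$ commute with $\tilde h$, and $\sum_{i,j}\|e_{1i}\zeta e_{j2}\|_2^2=\|\zeta\|_2^2$ for $\zeta\in L^2(\N)$. By \eqref{mom}, the two measures in (2) therefore have the same integral against $\e^{tv}$ for all $|t|<1$. So they coincide.

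(3) Let $\rho_n=h^{1/2}g_nh^{1/2}$, with the polar decomposition $g_n^{1/2}h^{1/2}=w_n\rho_n^{1/2}$. Each $w_n$ is unitary. Since $s=1$ and $r=1+1/z$, the factorization \eqref{fact} reads
\[
\rho_n^{r/2}=y_nh^{1/2},\qquad y_n=\rho_n^{1/(2z)}w_n^*g_n^{1/2},
\]
and $\Phi_\M(g_n)=\|y_n\|_{2z}^{2z}$. Pass to the ultrapower. The element $\tilde\rho=\tilde h^{1/2}\pi((g_n))\tilde h^{1/2}$ has support $p$. Since $\tilde g$ is invertible and commutes with $p$, the left support of $\tilde g^{1/2}\tilde h^{1/2}=\tilde w\tilde\rho^{1/2}$ is also $p$. Hence the unitary $\tilde w$ commutes with $p$. It follows that $\tilde y\in pL^{2z}(\widetilde\M)p=L^{2z}(\N)$, and $\tilde\rho^{r/2}=\tilde y\tilde h^{1/2}$ is the factorization \eqref{fact} in $\N$. Thus $\Phi_\N(\pi((g_n)))=\|\tilde y\|_{2z}^{2z}=\lim_{\mathcal U}\|y_n\|_{2z}^{2z}$.
\end{proof}

\end{document}
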